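\documentclass[oneside,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{question}[thm]{Question}

\title{Entropy minimality and boundary conditions for colorings of the $\Z^d$ lattice}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $H$ be a finite connected graph and $d\ge 2$. We prove that every measure of maximal entropy on the space of homomorphisms from $\Z^d$ to $H$ has full support. Equivalently, forbidding any single pattern lowers the entropy. No mixing assumption is needed, so the result covers proper $q$-colorings with $q\le d+1$, where frozen colorings exist. It implies the Garden of Eden theorem for all of these spaces. For $4\le q\le d+1$ we also show that (1) boundary conditions can produce every entropy between zero and the maximum, and (2) the $q$-colorings of a box with a given boundary need not be connected by moves of bounded size, nor by Kempe moves. This answers two questions of Alon, Brice\~no, Chandgotia, Magazinov and Spinka, and part of a third.
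\end{abstract}
\maketitle

\section{Introduction}\label{sec:intro}

Let $H$ be a finite graph with at least one edge; loops are allowed. An \emph{$H$-coloring} of a set $U\subset\Z^d$ is a map from $U$ to the vertices of $H$ which sends adjacent sites to adjacent vertices. We write $X^d_H$ for the space of $H$-colorings of $\Z^d$, also known as a \emph{hom-shift}. When $H$ is the complete graph on $q$ vertices, this is the space $X^d_q$ of proper $q$-colorings. A \emph{pattern} is an $H$-coloring of a cube $[n]^d=\{1,\dots,n\}^d$. The \emph{entropy} of $X^d_H$ is
\[ h:=\lim_{n\to\infty}n^{-d}\log|\{H\text{-colorings of }[n]^d\}|, \]
and a \emph{measure of maximal entropy} is a translation-invariant probability measure on $X^d_H$ whose entropy per site equals $h$.

Alon, Brice\~no, Chandgotia, Magazinov and Spinka~\cite{ABCMS} found that the behavior of $X^d_q$ changes sharply between $q=d+1$ and $q=d+2$. For $q\ge d+2$ the space is strongly irreducible, so any pattern can be planted in any coloring by a finite modification. For $q\le d+1$ there are \emph{frozen} colorings, which admit no finite modification at all. They asked how much influence a boundary condition has in the second regime. We study this for typical boundary conditions and for worst-case ones.

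Our main result concerns the typical case, and it holds for every connected graph. It says that rigidity of this kind never keeps a pattern out of a measure of maximal entropy.

\begin{thm}\label{thm:support}
Let $H$ be connected and $d\ge2$. There is a constant $C=C(H,d)$ such that every measure of maximal entropy on $X^d_H$ gives probability at least $e^{-Cn^d}$ to every $H$-coloring of $[n]^d$, for all $n\ge1$.
\end{thm}

When $h>0$ there are exponentially many patterns, so the order $n^d$ of the exponent is optimal. A shift space is \emph{entropy minimal} if each of its proper subshifts has strictly smaller entropy.

\begin{cor}\label{cor:minimal}
The space $X^d_H$ is entropy minimal for every connected $H$ and every $d\ge2$.
\end{cor}

In one dimension this is part of Perron--Frobenius theory. In higher dimensions entropy minimality is usually deduced from a strong mixing property (see~\cite{Schraudner}), and so by~\cite{ABCMS} it holds for $X^d_q$ when $q\ge d+2$. Without such a property, it was proved by means of height functions for $3$-colorings by Chandgotia and Meyerovitch~\cite{CM16}, and for loopless graphs without four-cycles by Chandgotia~\cite{Ch17}, who conjectured it for all connected $H$ when $d=2$. Corollary~\ref{cor:minimal} confirms the conjecture and extends it to all dimensions. It also yields the Garden of Eden theorem for hom-shifts (Corollary~\ref{cor:goe}).

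The proof of Theorem~\ref{thm:support} does not look for flexibility in the given measure. We fold the measure along coordinate and diagonal hyperplanes, and show that the folded measure still has maximal entropy, so that it is a Gibbs measure. After $2d-1$ folds, a flat piece of a hyperplane has been wrapped into the closed surface of a cube. The inside of this cube is easy to recolor, and one of the cones making up the cube still carries the original law.

Doubling across a mirror is the idea behind reflection positivity~\cite{FILS}. Entropy versions of it appear in work on Sidorenko's conjecture~\cite{Szegedy,ConlonLee}. For hom-shifts, Chandgotia and Meyerovitch~\cite{CM21} used reflections to show that checkerboard boundary conditions achieve the entropy $h$. The point here is to apply reflections to an \emph{arbitrary} measure of maximal entropy and to carry the conclusion back to that measure.

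We turn to worst-case boundary conditions. For $x\in X^d_H$, let $X_{x,n}$ be the set of $y\in X^d_H$ which agree with $x$ outside $[n]^d$, and put
\[ h_x:=\lim_{n\to\infty}n^{-d}\log|X_{x,n}| \]
when the limit exists. For $q$-colorings with $q\ge d+2$ one always has $h_x=h$. Question~5.1 of~\cite{ABCMS} asks whether $h_x$ takes all values in $[0,h]$ when $q\le d+1$. For $q=3$ this follows from the work of Sheffield~\cite{Sheffield}, as noted in~\cite{ABCMS}. We settle the remaining cases.

\begin{thm}\label{thm:spectrum}
Let $4\le q\le d+1$. For every $\alpha\in[0,1]$ there is $x\in X^d_q$ with $h_x=\alpha h$.
\end{thm}

An \emph{$N$-move} changes a coloring only inside a translate of $[N]^d$. A \emph{Kempe move} interchanges two colors on one connected component of the set of sites having these colors. Following~\cite{ABCMS}, $X^d_q$ has the \emph{generalized boundary pivot property} if there is an $N$ such that every set $X_{x,n}$ is connected under $N$-moves. It is \emph{Kempe move connected} if every $X_{x,n}$ is connected under Kempe moves. Questions~5.3 and~5.4 of~\cite{ABCMS} ask when these properties hold, and no pair $(q,d)$ was known there for which either one fails.

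\begin{thm}\label{thm:moves}
Let $4\le q\le d+1$. Then $X^d_q$ does not have the generalized boundary pivot property and is not Kempe move connected.
\end{thm}

The generalized boundary pivot property holds for $q=3$ and for $q\ge d+2$~\cite[Section~5.2]{ABCMS}. Hence, for $q\ge3$, it holds in exactly these cases.

\medskip
Section~\ref{sec:fold} develops the folding of measures. In Section~\ref{sec:support} we prove Theorem~\ref{thm:support} and derive its consequences. Sections~\ref{sec:spectrum} and~\ref{sec:moves} contain the proofs of Theorems~\ref{thm:spectrum} and~\ref{thm:moves}, and can be read independently of the rest. Section~\ref{sec:discussion} lists some problems that remain open.

\medskip
We use the following notation. The unit vectors of $\Z^d$ are $e_1,\dots,e_d$, intervals are intervals of integers, and $\N=\{1,2,\dots\}$. We put
\[ B_r:=[-r,r]^d,\qquad S_r:=\{v\in\Z^d:\|v\|_\infty=r\}. \]
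The number of vertices of $H$ is $|H|$. The event that a coloring agrees with $x$ on $U$ is $[x]_U$. When $H$ is connected, every pattern extends to an element of $X^d_H$ (for $n\ge2$, by repeated reflection).

\section{Folding measures of maximal entropy}\label{sec:fold}

Throughout this section $d\ge2$ and $X=X^d_H$. Folding destroys translation invariance, so we work with a larger class of measures. A probability measure $\nu$ on $X$ is \emph{periodic} if it is invariant under translations by $p\Z^d$ for some $p\ge1$. Its entropy per site $h(\nu)$ is then well defined and is at most $h$. We call $\nu$ \emph{maximal} if it is periodic and $h(\nu)=h$.

We rely on the Lanford--Ruelle theorem~\cite{LR}; see also~\cite{BurtonSteif}. It holds for the measures of maximal entropy of any shift of finite type, with no mixing assumption. The periodic version below follows by regarding the colorings of blocks of side $p$ as symbols.

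\begin{thm}\label{thm:LR}
Let $\nu$ be maximal and let $\Lambda\subset\Z^d$ be finite. Given the coloring outside $\Lambda$, the coloring of $\Lambda$ is $\nu$-almost surely uniform among the $H$-colorings of $\Lambda$ compatible with it.
\end{thm}

Let $\ell$ be one of the linear functions
\begin{equation}\label{eq:mirrors}
 v\mapsto v_i\quad(1\le i\le d),\qquad v\mapsto v_1-v_i\quad(2\le i\le d),
\end{equation}
and let $n_\ell$ be $2e_i$ or $e_1-e_i$, respectively. For $t\in\Z$, put
\[ P_t:=\{v:\ell(v)=t\},\qquad \theta_t(v):=v-(\ell(v)-t)\,n_\ell . \]
The reflection $\theta_t$ is an automorphism of the graph $\Z^d$. It fixes $P_t$ pointwise and commutes with translations by elements of $P_0$. The \emph{fold} $f_\ell$ is the identity on $\{\ell\ge0\}$ and equals $\theta_0$ on $\{\ell\le0\}$. Since $\ell$ changes by at most one along an edge, $f_\ell$ is a graph homomorphism. In particular $x\circ f_\ell\in X$ for all $x\in X$.

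\begin{prop}\label{prop:fold}
Let $\nu$ be maximal, let $\ell$ be as in~\eqref{eq:mirrors} and let $r\ge1$. There is a maximal measure $\nu'$ such that
\begin{enumerate}
\item $\nu'$ and $\nu$ have the same marginal on $B_r\cap\{\ell\ge0\}$, and
\item $\nu'([x\circ f_\ell]_{S_r})\ge\nu([x]_{S_r})^2$ for every $x\in X$.
\end{enumerate}
\end{prop}

\begin{proof}
Let $\nu$ be invariant under $p\Z^d$, and let $m\ge2r$ be a multiple of $p$. Consider the slabs
\[ T_j:=\{v: jm\le\ell(v)\le(j+1)m\},\qquad j\in\Z . \]
The group generated by $\theta_0$ and $\theta_m$ contains every $\theta_{jm}$ and permutes the slabs simply transitively. Let $\rho_j$ be the element which carries $T_j$ to $T_0$. Let $\nu_j$ be the law of $(x\circ\rho_j)|_{T_j}$ when $x$ has law $\nu$. We have $\rho_{j-1}=\rho_j\circ\theta_{jm}$, so $\nu_{j-1}$ and $\nu_j$ have the same marginal on $T_{j-1}\cap T_j=P_{jm}$.

We glue these laws as a Markov chain. That is, $\nu'$ is the unique measure which has marginal $\nu_j$ on each $T_j$, and under which the two sides of each $P_{jm}$ are conditionally independent given the coloring of $P_{jm}$. Every edge lies in some slab, so $\nu'$ is a measure on $X$. By uniqueness, $\nu'$ is invariant under all $\theta_{jm}$ and under the group of translations $\Gamma:=P_0\cap p\Z^d$. Since $\theta_m\theta_0$ is the translation by $m\,n_\ell$, the measure $\nu'$ is periodic.

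We now compare entropies. The group $\Gamma\cong\Z^{d-1}$ acts on the colorings of any finite union $U$ of the hyperplanes $P_t$. Let $h_\nu(U)$ be the entropy of this action under $\nu$, and put $h_\nu(U\mid V):=h_\nu(U\cup V)-h_\nu(V)$. By the Abramov--Rokhlin formula~\cite{WardZhang}, $h_\nu(U\mid V)$ is the limit of the normalized Shannon entropies of large finite pieces of $U$, conditioned on the entire coloring of $V$. It therefore does not increase when $V$ is enlarged. It is unchanged if the added part is conditionally independent of $U$ given $V$. The entropy per site is
\begin{equation}\label{eq:rate}
 h(\nu)=\lim_{k\to\infty}\frac{h_\nu(T_0\cup\dots\cup T_{k-1})}{km\,[P_0:\Gamma]} .
\end{equation}
All of this applies to $\nu'$ as well.

Put $a:=h_\nu(T_0)-h_\nu(P_0)$. The slab $T_j$ and the hyperplane $P_{jm}$ are translates of $T_0$ and $P_0$ by an element of $p\Z^d$. Hence, for $j\ge1$,
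\[ h_\nu(T_j\mid T_0\cup\dots\cup T_{j-1})\le h_\nu(T_j\mid P_{jm})=a . \]
The map $\rho_j$ commutes with $\Gamma$ and sends $P_{jm}$ to $P_0$ or to $P_m$, and $h_\nu(P_m)=h_\nu(P_0)$. So the conditional independence in the definition of $\nu'$ gives
\[ h_{\nu'}(T_j\mid T_0\cup\dots\cup T_{j-1})=h_{\nu'}(T_j\mid P_{jm})=a . \]
Summing over $j$ and using~\eqref{eq:rate}, we get $h(\nu')\ge h(\nu)=h$. Thus $\nu'$ is maximal.

Property (1) holds because $B_r\cap\{\ell\ge0\}\subset T_0$. For (2), let $E:=[x]_{S_r\cap\{\ell\ge0\}}$ and $E':=\{y:y\circ\theta_0\in E\}$. Since $S_r$ is invariant under $\theta_0$, we have $E\cap E'=[x\circ f_\ell]_{S_r}$. Given the coloring of $P_0$, the events $E$ and $E'$ are independent under $\nu'$. They also have the same conditional probability, because $\theta_0$ preserves $\nu'$ and fixes $P_0$ pointwise. By Jensen's inequality and (1),
\[ \nu'(E\cap E')=\int\nu'(E\mid y|_{P_0})^2\,d\nu'(y)\ge\nu'(E)^2=\nu(E)^2\ge\nu([x]_{S_r})^2 . \qedhere \]
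\end{proof}

We apply all $2d-1$ folds in succession. Define the cone, its truncation and the base of the truncation by
\begin{gather*}
 K:=\{v:0\le v_i\le v_1\text{ for all }i\},\\
 K_r:=K\cap B_r,\qquad F_r:=K\cap S_r=\{r\}\times[0,r]^{d-1}.
\end{gather*}
The next proposition says that, for a suitable coloring of the base, the truncated cone can be filled in any way we like. Its slanted sides impose no constraint.

\begin{prop}\label{prop:cone}
Let $\mu$ be a measure of maximal entropy and let $r\ge1$. There is $x\in X$ such that every $H$-coloring $y$ of $K_r$ which agrees with $x$ on $F_r$ satisfies
\[ \mu([y]_{K_r})\ge|H|^{-4^d(2r+1)^d}. \]
\end{prop}

\begin{proof}
Define $\kappa:\Z^d\to\Z^d$ as follows. First replace every coordinate by its absolute value. Then, for $i=2,\dots,d$ in turn, interchange $v_1$ and $v_i$ if $v_i>v_1$. Thus $\kappa=g_1\circ\dots\circ g_s$, where $s=2d-1$ and each $g_j$ is a fold $f_\ell$. The map $\kappa$ is a graph homomorphism into $K$, it is the identity on $K$, and $\kappa(v)_1=\|v\|_\infty$. In particular $\kappa(B_r)=K_r$ and $\kappa(S_r)=F_r$.

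Starting from $\mu$, apply Proposition~\ref{prop:fold} for the folds $g_1,\dots,g_s$, in this order, and call the resulting maximal measure $\nu$. Each of the half-spaces $\{\ell\ge0\}$ contains $K$, so $\nu$ and $\mu$ have the same marginal on $K_r$. Choose $x\in X$ with $\mu([x]_{S_r})\ge|H|^{-|S_r|}$. Then
\[ \nu([x\circ\kappa]_{S_r})\ge\mu([x]_{S_r})^{2^s}\ge|H|^{-2^s|S_r|}. \]

Let $y$ be as in the statement. Then $y\circ\kappa$ is an $H$-coloring of $B_r$ which agrees with $x\circ\kappa$ on $S_r$ and with $y$ on $K_r$. Theorem~\ref{thm:LR}, applied to $\nu$ and $\Lambda=B_{r-1}$, gives
\[ \mu([y]_{K_r})=\nu([y]_{K_r})\ge\nu([y\circ\kappa]_{B_r})\ge|H|^{-|B_{r-1}|}\,\nu([x\circ\kappa]_{S_r}). \]
Finally, $|B_{r-1}|+2^s|S_r|\le4^d|B_r|$.
\end{proof}

Theorem~\ref{thm:LR} alone could not give such a statement. A point mass at a frozen coloring satisfies the conclusion of that theorem too. What fails for it is that its folded versions need not do so.

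\section{Full support and its consequences}\label{sec:support}

In this section $H$ is connected. To prove Theorem~\ref{thm:support}, we fill the cone of Proposition~\ref{prop:cone} slice by slice, so that a given pattern appears inside it. The method is that of the walk graphs of Chandgotia and Marcus~\cite{ChMarcus}.

Let $O:=\{0,1,2,\dots\}^{d-1}$, with coordinates numbered $2,\dots,d$. Two $H$-colorings of a subset of $O$ are \emph{adjacent} if their values at each site are adjacent in $H$. A \emph{checkerboard} is a coloring which has one value $a$ at all even sites and one value $b$ at all odd sites, where $ab$ is an edge of $H$. We denote it by $(a,b)$. It is adjacent to $(b,c)$ for every neighbor $c$ of $b$. Hence any checkerboard can be reached from any other in at most $|H|$ steps.

\begin{lem}\label{lem:contract}
For every $n\ge1$ there are graph homomorphisms $\psi^n_j:O\to O$, $0\le j\le2dn$, such that $\psi^n_0$ is the identity, $\psi^n_{j+1}(u)$ is adjacent to $\psi^n_j(u)$ for all $u$ and $j<2dn$, and $\psi^n_{2dn}$ maps $[0,n]^{d-1}$ into $\{0,e_2\}$.
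\end{lem}

\begin{proof}
For $2\le i\le d$, define $\sigma_i:O\to O$ by
\[ \sigma_i(u):=\begin{cases}u-e_i&\text{if }u_i\ge1,\\ u+e_2&\text{if }u_i=0.\end{cases} \]
This map moves every site to a neighbor. It is a translation on each of the two parts. An edge between the parts has the form $\{u,u+e_i\}$ with $u_i=0$, and its image is $\{u+e_2,u\}$. So $\sigma_i$ is a homomorphism.

Apply each of $\sigma_3,\dots,\sigma_d$ exactly $n$ times. This takes $[0,n]^{d-1}$ into the segment $\{ke_2:0\le k\le(d-1)n\}$. Then apply $\sigma_2$, which replaces $k$ by $|k-1|$, for the remaining $(d+2)n$ steps. Let $\psi^n_j$ be the composition of the first $j$ of these maps.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:support}]
Let $\mu$ be a measure of maximal entropy. Patterns extend to $\Z^d$, so it suffices to bound $\mu([w]_{[0,n]^d})$ from below for $w\in X^d_H$. Put
\[ m:=|H|+2dn+2n,\qquad r:=m+2dm, \]
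and let $x$ be given by Proposition~\ref{prop:cone} for this $r$.

Let $\phi:O\to[0,n]^{d-1}$ be the homomorphism which folds each coordinate back and forth onto $[0,n]$; it is the identity on $[0,n]^{d-1}$. For $i\in\Z$ and $0\le j\le2dn$, define $H$-colorings of $O$ by
\[ w_i(u):=w(i,\phi(u)),\qquad c_j(u):=w\big(n,\psi^n_j(\phi(u))\big). \]
In both sequences consecutive terms are adjacent. Moreover, $c_0=w_n$ and $c_{2dn}$ is a checkerboard.

We define $H$-colorings $y_t$ of $[0,t]^{d-1}$ for $t=r,r-1,\dots,0$, in four stages. Colorings of $O$ are restricted to the appropriate box.
\begin{enumerate}
\item For $0\le j\le2dm$, put $y_{r-j}(u):=x(r,\psi^m_j(u))$. By Lemma~\ref{lem:contract}, $y_m$ is a checkerboard on $[0,m]^{d-1}$.
\item Pass through checkerboards until $c_{2dn}$ is reached. This takes at most $|H|$ steps.
\item Continue with $c_{2dn-1},\dots,c_0$. We arrive at $c_0=w_n$ at an index $t_0\ge m-|H|-2dn=2n$.
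\item Continue with $w_{n-1},w_{n-2},\dots$ down to $t=0$.
\end{enumerate}
For every $t\ge1$, the colorings $y_t$ and $y_{t-1}$ are adjacent on $[0,t-1]^{d-1}$. Thus $y(t,u):=y_t(u)$ is an $H$-coloring of $K_r$, and it agrees with $x$ on $F_r$.

Since $t_0-n\ge n$, the cube $[t_0-n,t_0]\times[0,n]^{d-1}$ is contained in $K_r$. On this cube $y$ is a translate of $w|_{[0,n]^d}$. By translation invariance and Proposition~\ref{prop:cone},
\[ \mu([w]_{[0,n]^d})\ge\mu([y]_{K_r})\ge|H|^{-4^d(2r+1)^d}. \]
As $r\le(2d+1)(|H|+2d+2)\,n$, the theorem follows.
\end{proof}

The theorem has the following counting form.

\begin{cor}\label{cor:count}
For every pattern $w$ there are $c,\delta>0$ such that, for all large $N$, at most $e^{(h-\delta)N^d}$ of the $H$-colorings of $[N]^d$ contain fewer than $cN^d$ translates of $w$.
\end{cor}

\begin{proof}
Let $w$ be defined on $[n]^d$, and take $c:=\frac12e^{-Cn^d}$ with $C$ from Theorem~\ref{thm:support}. Let $A_N$ be the set of colorings in question. Suppose that $\log|A_N|\ge(h-o(1))N^d$ along a sequence of values of $N$. Tile $\Z^d$ by translates of $[N]^d$, color the tiles by independent uniform elements of $A_N$, and apply a uniformly random translation from $[N]^d$. This gives a translation-invariant measure on all maps from $\Z^d$ to the vertices of $H$, with entropy $N^{-d}\log|A_N|$. Any weak limit $\mu$ of these measures is supported on $X^d_H$ and gives $w$ probability at most $c$. By upper semicontinuity, its entropy is at least $h$. This contradicts Theorem~\ref{thm:support}.
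\end{proof}

Corollary~\ref{cor:minimal} follows, since a proper subshift omits some pattern. Corollary~\ref{cor:count} also describes all boundary conditions which achieve maximal entropy (see~\cite{PeledSpinka} for this notion). If $h_x=h$ and $w$ is any pattern, then a uniformly random element of $X_{x,N}$ contains at least $cN^d$ translates of $w$ inside $[N]^d$, except with probability exponentially small in $N^d$.

We close the section with an application to cellular automata. A \emph{cellular automaton} on $X^d_H$ is a continuous map $\tau:X^d_H\to X^d_H$ which commutes with translations. It is \emph{pre-injective} if $\tau(x)\ne\tau(x')$ whenever $x$ and $x'$ are distinct and differ at only finitely many sites. The Garden of Eden theorem of Moore and Myhill states that, on a full shift, surjectivity and pre-injectivity are equivalent. Fiorenzi~\cite{Fiorenzi} extended it to strongly irreducible shifts of finite type. With Corollary~\ref{cor:count} in hand, the classical counting argument applies to all hom-shifts.

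\begin{cor}\label{cor:goe}
Let $H$ be connected and $d\ge2$. A cellular automaton on $X^d_H$ is surjective if and only if it is pre-injective.
\end{cor}

\begin{proof}
Write $X=X^d_H$, and choose $r$ such that $\tau(x)_v$ depends only on $x|_{v+B_r}$.

Suppose that $\tau$ is pre-injective. By the pigeonhole principle, there are $e^{(h-o(1))N^d}$ colorings of $[N]^d$ which all agree on the outermost layer of the cube. They extend to elements of $X$ which agree outside $[N]^d$. The images of these elements are distinct and agree outside $[N]^d+B_r$. Hence $\tau(X)$ has entropy $h$, and $\tau(X)=X$ by Corollary~\ref{cor:minimal}.

Now suppose that $\tau(x)=\tau(x')$, where $x$ and $x'$ differ on a finite nonempty set $D$. Let $w$ and $w'$ be their restrictions to a cube containing $D+B_{2r+1}$. Replacing an occurrence of $w$ by $w'$ in any element of $X$ gives an element of $X$ with the same image. Order the colors, order the sites lexicographically, and assume that $w'$ precedes $w$ in the resulting lexicographic order. Given $y\in X$, replace occurrences of $w$ inside $[N]^d$ for as long as there are any. This terminates, because each replacement lowers $y|_{[N]^d}$ lexicographically. So every element of $\tau(X)$ has a preimage with no occurrence of $w$ in $[N]^d$. By Corollary~\ref{cor:count}, $\tau(X)$ has entropy less than $h$, and $\tau$ is not surjective.
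\end{proof}

\section{Boundary conditions of prescribed entropy}\label{sec:spectrum}

From now on $4\le q\le d+1$, and colors are residues modulo $q$. Let $a_1,\dots,a_d$ be nonzero residues among which every nonzero residue occurs. As in~\cite[Section~2]{ABCMS}, the coloring
\begin{equation}\label{eq:linear}
 z_v:=\text{const}+\sum_{k=1}^da_kv_k \pmod q
\end{equation}
is proper and has the following \emph{forcing property}: a $q$-coloring which agrees with $z$ at $v+e_1,\dots,v+e_d$ also agrees with $z$ at $v$.

To prove Theorem~\ref{thm:spectrum} we place $z$ on a cone, chosen so that it freezes a fixed fraction of every cube $[n]^d$. Outside the cone, even and odd sites get colors from disjoint pairs. The use of such pairs to leave a rigid region goes back to~\cite{ChMarcus}.

\begin{proof}[Proof of Theorem~\ref{thm:spectrum}]
Take $a_1=1$, and let $a_2,\dots,a_d$ range over all of $\{2,\dots,q-1\}$, with repetitions if necessary. For $\alpha=0$, take $x=z$.

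Let $0<\alpha<1$, and put
\[ V:=\{v\in\N^d: v_1>\alpha v_k\text{ for all }k\ge2\}. \]
Assign to each site $v$ a pair of colors $A(v)$ as follows. If $v$ is even, $A(v):=\{0,2\}$. If $v$ is odd, $A(v):=\{1,3\}$ when $q=4$, and $A(v):=\{3,4\}$ when $q\ge5$. Call a site $v\notin V$ \emph{stuck} if $z$ takes both colors of $A(v)$ on the neighbors of $v$ in $V$.

We claim that there are no stuck sites when $q=4$, and that no two stuck sites are adjacent when $q\ge5$. A site outside $\N^d$ has at most one neighbor in $V$. For $v\in\N^d\setminus V$, the only possible neighbors in $V$ are $v+e_1$ and sites $v-e_k$ with $k\ge2$. If $v-e_k\in V$, then $k$ is the only index in $\{2,\dots,d\}$ with $v_1\le\alpha v_k$, so $v_k$ is strictly the largest of $v_2,\dots,v_d$. Thus a stuck site has exactly two neighbors in $V$, namely $v+e_1$ and $v-e_k$ for one index $k=k(v)$. Their colors differ by $1+a_k$.

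If $q=4$, then $1+a_k\in\{0,3\}$, while the colors in $A(v)$ differ by $2$. So no site is stuck. Let $q\ge5$, and suppose that $u$ and $v$ are adjacent and stuck. A single step cannot turn $u_k>u_{k'}$ into $v_{k'}>v_k$, so $k(u)=k(v)=:k$. One of the two sites is even and the other is odd. Hence $1+a_k$ lies in both $\{\pm2\}$ and $\{\pm1\}$, which is impossible. This proves the claim.

Define $x$ to be $z$ on $V$. Give each stuck site the color $1$, which for $q\ge5$ belongs to neither pair. Give every other site $v\notin V$ a color from $A(v)$ which does not appear on its neighbors in $V$. By the claim, $x$ is a proper coloring.

Let $n$ be large, let $m:=\lfloor\alpha(n+1)\rfloor<n$, and split $[n]^d$ into
\[ Q:=[1,m]\times[n]^{d-1}\qquad\text{and}\qquad F:=[m+1,n]\times[n]^{d-1}\subset V . \]
If $v\in F$, then each $v+e_k$ lies in $F$ or in $V\setminus[n]^d$. By the forcing property and downward induction on $\sum_kv_k$, every element of $X_{x,n}$ agrees with $z$ on $F$. Hence $|X_{x,n}|$ is at most the number of $q$-colorings of $Q$.

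For a lower bound, take any $q$-coloring of $Q':=[2,m-2]\times[2,n-1]^{d-1}$, and keep $x$ outside $Q$. Each $v\in Q\setminus Q'$ has at most one neighbor in $Q'\cup F$. Give $v$ a color from $A(v)$ different from the color of that neighbor. No neighbor of $Q$ outside $[n]^d$ belongs to $V$, so such a neighbor has a color from its own pair or is stuck. The result is therefore proper, and it lies in $X_{x,n}$. Hence $|X_{x,n}|$ is at least the number of $q$-colorings of $Q'$.

The boxes $Q$ and $Q'$ have volume $(\alpha+o(1))n^d$, and all their sides tend to infinity. By subadditivity, each has $\exp((\alpha h+o(1))n^d)$ colorings, and so $h_x=\alpha h$. For $\alpha=1$, take any $x$ with $x_v\in A(v)$ for all $v$, and repeat the lower bound with $m=n$ and $F=\emptyset$.
\end{proof}

\section{Pivot moves and Kempe moves}\label{sec:moves}

We prove Theorem~\ref{thm:moves} by freezing all of a cube except for one two-dimensional face, and planting in this face a list-coloring problem which has exactly two solutions.

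Identify $\Z^2$ with the plane $\Pi:=\Z^2\times\{1\}^{d-2}$. Call $\lambda(v):=v_1-v_2\in\Z$ the \emph{level} of $v$. Define a coloring of $\Pi$ by
\[ g_v:=\begin{cases}\lambda(v)+1&\text{if }\lambda(v)\ge1,\\ \lambda(v)-1&\text{if }\lambda(v)\le0,\end{cases} \]
reduced modulo $q$. The colors of adjacent sites differ by $1$ or $3$, so $g$ is proper. We use two systems of lists $L(v)$ on finite sets $W\subset\Pi$.

The \emph{staircase} of size $N$ is
\[ W=\{(j,j),(j+1,j):1\le j\le N+1\},\qquad L(v)=\{0,1\}\text{ for all }v\in W. \]
It is a path, so it has exactly two $L$-colorings, and they differ at every site.

The \emph{square} consists of the sites $(1,1),(2,1),(2,2),(1,2)$, with the respective lists
\[ \{0,1\},\quad\{0,1\},\quad\{0,-1\},\quad\{0,-1\}. \]
Its only $L$-colorings are $(0,1,0,-1)$ and $(1,0,-1,0)$.

Since $q\ge4$, both systems have the following properties.
\begin{enumerate}
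\item[(a)] Each $L(v)$ consists of two consecutive colors among $\lambda(v)-1,\lambda(v),\lambda(v)+1$. If $b_v$ denotes the third, then $b$ is a proper coloring of $W$. On the staircase $b$ alternates between $-1$ and $2$. On the square it is $(-1,2,1,-2)$.
\item[(b)] If $v\in W$ is adjacent to $u\in\Pi\setminus W$, then $g_u\notin L(v)$. Indeed, $g_u\in\{-2,-1,2,3\}$ when $L(v)=\{0,1\}$, and $g_u\in\{-3,-2,2\}$ when $L(v)=\{0,-1\}$.
\item[(c)] All sites of $W$ have level $-1$, $0$ or $1$. A site of level $0$ in $\Pi\setminus W$ has at most one neighbor in $W$.
\end{enumerate}

\begin{prop}\label{prop:plant}
Let $(W,L)$ be a staircase or the square, and let $W\subset[n]^d$. There is $x\in X^d_q$ such that the restrictions to $W$ of the elements of $X_{x,n}$ are exactly the two $L$-colorings of $W$.
\end{prop}

\begin{proof}
Suppose first that $d=q-1$. We use the following coloring of the form~\eqref{eq:linear}:
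\[ z_v:=v_1-v_2+\sum_{k=3}^d(k-1)(v_k-1)\pmod q . \]
For $v\in\Pi$, the sites $v+e_3,\dots,v+e_d$ receive all colors other than $\lambda(v)-1$, $\lambda(v)$ and $\lambda(v)+1$.

Let $R:=\Z^2\times\N^{d-2}$ and $W':=\bigcup_{k\ge3}(W-e_k)$. Define $x$ to be $z$ on $R\setminus\Pi$, to be $g$ on $\Pi\setminus W$, and to be either $L$-coloring on $W$. For $v\in W$ and $k\ge3$, give $v-e_k$ the color $b_v$. By (a) and (b), this is a proper coloring of $R\cup W'$ for both choices on $W$.

We extend it to $\Z^d$. Let $U$ be a finite nonempty set of uncolored sites. We claim that some site of $U$ has at most $q-1$ neighbors in $U\cup R\cup W'$. Among the translates of $\Pi$ which meet $U$, choose one that maximizes $D(v):=\sum_{k\ge3}|v_k-1|$, and let $U_0$ be its intersection with $U$. A neighbor of a site of $U_0$ with a larger value of $D$ lies outside $U\cup R\cup W'$. So each site of $U_0$ has at most $d-2$ neighbors in $U\cup R\cup W'$ outside its own plane.

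The plane of $U_0$ is disjoint from $R$, and it meets $W'$ in a copy of $W$ or not at all. If $U_0$ has a site of positive level, choose $v\in U_0$ of maximal level. By (c), its two neighbors of higher level are not in $U\cup W'$. If $U_0$ has a site of negative level, choose $v$ of minimal level and argue in the same way. Otherwise all sites of $U_0$ have level $0$, and by (c) any $v\in U_0$ has at most one neighbor in $U\cup W'$ within the plane. In each case $v$ has at most $d=q-1$ neighbors in $U\cup R\cup W'$, as claimed.

By induction on $|U|$, the coloring extends to every finite set of uncolored sites. By compactness it extends to $\Z^d$. All neighbors of $W$ lie in $R\cup W'$, so a single extension serves for both $L$-colorings of $W$. Thus both occur in $X_{x,n}$.

Conversely, let $y\in X_{x,n}$. If $v\in[n]^d\setminus\Pi$, then every $v+e_k$ lies in $R\setminus\Pi$. By the forcing property and downward induction, $y$ agrees with $z$ on $R\setminus\Pi$. So each $v\in W$ has $y_v\in\{\lambda(v)-1,\lambda(v),\lambda(v)+1\}$. Its neighbor $v-e_3$ lies outside $[n]^d$ and has the color $b_v$. Hence $y_v\in L(v)$.

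Now let $d>q-1$, and let $x$ be the coloring of $\Z^{q-1}$ just constructed. Write the sites of $\Z^d$ as $(v,u)$ with $v\in\Z^{q-1}$, and let $\mathbf 1=(1,\dots,1)$. Put $\tilde x_{(v,u)}:=x_v$ if $u-\mathbf 1$ is even, and $\tilde x_{(v,u)}:=x_v+2$ otherwise. This coloring is proper. By (a), $x_v+2\notin L(v)$ for $v\in W$. So $\tilde x$ remains proper when $W\times\{\mathbf 1\}$ is given the other $L$-coloring. The slice $u=\mathbf 1$ of any element of $X_{\tilde x,n}$ belongs to $X_{x,n}$. Hence $\tilde x$ has the required property.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:moves}]
Given $N$, apply Proposition~\ref{prop:plant} to the staircase of size $N$. Its two $L$-colorings differ at every site, and it is not contained in a translate of $[N]^d$. So no $N$-move within $X_{x,n}$ changes the coloring of $W$, and $X_{x,n}$ is disconnected under $N$-moves.

Next apply the proposition to the square. Passing from one of its $L$-colorings to the other changes sites of three different colors, whereas a Kempe move changes sites of only two. So this $X_{x,n}$ is disconnected under Kempe moves.
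\end{proof}

\section{Discussion}\label{sec:discussion}

\subsection{Symmetries of measures of maximal entropy}
Proposition~\ref{prop:fold} shows that folding preserves maximality. We have not shown that it leaves the measure unchanged, and Theorem~\ref{thm:support} says nothing about the number of measures of maximal entropy.

\begin{question}
Is every measure of maximal entropy on $X^d_H$ invariant under all automorphisms of $\Z^d$? Are there only finitely many ergodic ones?
\end{question}

\subsection{Intermediate entropies}
The boundary conditions in Theorem~\ref{thm:spectrum} split the cube into a frozen part and a free part, both of macroscopic size. For $q=d+1$ we do not know whether intermediate entropies can also arise in a spatially homogeneous way.

\begin{question}
Let $q=d+1\ge4$. Is there a translation-invariant ergodic Gibbs measure on $X^d_q$ whose entropy lies strictly between $0$ and $h$?
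\end{question}

\subsection{Kempe moves with more colors}
Theorem~\ref{thm:moves} answers Question~5.4 of~\cite{ABCMS} only for $q\le d+1$. Its proof uses the forcing property, which has no analogue for larger $q$.

\begin{question}
For which $q\ge d+2$ is $X^d_q$ Kempe move connected? Does the answer change if only sufficiently large cubes are considered?
\end{question}

\end{document}
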